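\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}

\title{An Elementary Proof of the Return-Probability Asymptotic for the
Lamplighter Walk on a Regular Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An and Pan showed that the switch--walk--switch lamplighter walk over the
\(d\)-regular tree returns to its initial state at time \(2n\) with probability
\[
        \rho_d^{2n}
        \exp\left[-\left(\pi^2(\log(d-1))^2+o(1)\right)\frac{n}{\log^2 n}\right].
\]
We give a short, self-contained proof. The upper bound needs only a count of
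the new vertices found when the lamplighter descends the tree, and one
supermartingale for simple random walk on \(\Z\). No percolation or operator
theory is involved, and the error \(o(1)\) improves to \(O(1/\sqrt{\log n})\).
\end{abstract}

\section{Introduction}

Fix \(d\ge3\), and place a lamp with values in \(\Z_2\) at each vertex of the
infinite \(d\)-regular tree \(T_d\). In the switch--walk--switch walk, a
lamplighter performs simple random walk on \(T_d\), and at every step the lamps
at both ends of the edge just crossed are replaced by independent fair bits.
In the initial state \(e\), the lamplighter is at a vertex \(o\) and every lamp
is off. Write \(p_n(e,e)\) for the probability that the state at time \(n\) is
again \(e\).

We give a new proof of the following theorem of An and Pan~\cite{AP}.

\begin{theorem}\label{thm:main}
Let \(d\ge3\) and \(\rho_d=2\sqrt{d-1}/d\). As \(n\to\infty\),
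\[
        p_{2n}(e,e)
        =
        \rho_d^{2n}
        \exp\left[-\left(\pi^2(\log(d-1))^2+o(1)\right)\frac{n}{\log^2 n}\right].
\]
\end{theorem}

The proof shows that the \(o(1)\) is in fact \(O(1/\sqrt{\log n})\).

Put \(b=d-1\), and hang the tree from one of its ends, so that each vertex has a
parent and \(b\) children. We begin from the identity
\[
        p_{2n}(e,e)=\rho_d^{2n}\,\E\bigl[2^{-|R_{2n}|};\,X_{2n}=o\bigr],
\]
where \(X\) is a walk on \(T_d\) whose depth is a simple random walk on \(\Z\),
and \(R_{2n}\) is the set of vertices it has visited.

For the lower bound, we keep the depth between \(0\) and \(r\), with \(r\)
slightly below \(\log_b n\). This makes \(R_{2n}\) small, and has probability
about \(\cos^{2n}(\pi/r)\).

For the upper bound, we take \(r\) slightly above \(\log_b n\). When the walk
descends \(r\) generations, it lands on a uniform choice among \(b^r\)
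vertices. It has visited at most \(2n\) vertices so far, so it almost certainly
finds many new ones, and the weight \(2^{-|R_{2n}|}\) drops. Descents are
therefore costly. So are ascents, because a closed path must make up for them
by descending. The depth is thus penalized at both ends of a window of width
\(r\), and a sine function shows that the total cost is again about
\(\cos^{2n}(\pi/r)\).

The only earlier proof we know is that of \cite{AP}. It passes to site
percolation by the identity of Lehner--Neuhauser--Woess~\cite{LNWW}, and
estimates the averaged spectral measure near its edges. Its upper bound
combines a unitary dilation, an extremal theorem for characteristic functions,
a compactness argument, large deviations for clusters, and a comparison of
projections in a von Neumann algebra. Here Lemmas~\ref{lem:descent}
and~\ref{lem:ascent} replace all of these steps; we have not seen this argument
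elsewhere. Our lower bound is the trap of \cite{AP}, restated in terms of the
depth.

The remaining ingredients are classical. The expression of lamplighter return
probabilities through the range of the base walk is used by
Pittet--Saloff-Coste~\cite{PSC} and Revelle~\cite{Revelle}, and goes back to
Varopoulos. Projecting a walk on a tree to \(\Z\) along an end is a standard
device (see \cite{CKW}), and sine functions are the usual tool for the
gambler's ruin problem. Closest in spirit to our approach is the work of
Bapst--Semerjian~\cite{BS}, who study Lifshitz tails on \(T_d\) by counting
closed walks. The analogous trapping problem on hyperbolic space was studied by
Sznitman~\cite{Sznitman}. No result from these papers is assumed below.

\subsection*{Statement of AI use}
This proof and its exposition were produced by an AI system.

\section{Setup and notation}

We keep the notation \(b=d-1\ge2\), so that \(\rho_d^2=4b/d^2\). Implied
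constants depend only on \(d\). Both bounds end with the same computation: since
\(\log\cos x=-x^2/2+O(x^4)\) as \(x\to0\), any sequence
\(w=\log_b n+O(\sqrt{\log n})\) satisfies
\begin{equation}\label{eq:cos}
        \cos^{2n}\frac{\pi}{w}
        =
        \exp\left[-\pi^2(\log b)^2\frac{n}{\log^2 n}
        +O\left(\frac{n}{\log^{5/2}n}\right)\right].
\end{equation}

\subsection{The depth process}

Fix an end of \(T_d\). The \emph{parent} of a vertex is its neighbor in the
direction of this end, and its other \(b\) neighbors are its \emph{children}.
Give \(o\) depth \(0\), and give each child depth one more than its parent, so
that depths range over \(\Z\). For \(j\ge0\), let \(D_j(x)\) be the set of the
\(b^j\) descendants of \(x\) lying \(j\) generations below it.

Let \(H=(H_t)_{t\ge0}\) be simple random walk on \(\Z\) with \(H_0=0\). Define a
walk \(X\) on \(T_d\) with \(X_0=o\) as follows. When \(H\) decreases, \(X\)
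moves to its parent. When \(H\) increases, \(X\) moves to a uniformly chosen
child, these choices being independent of each other and of \(H\). Then \(H_t\)
is the depth of \(X_t\). Set
\[
        R_t=\{X_0,\dots,X_t\}.
\]

\subsection{The range formula}

\begin{lemma}\label{lem:range}
For every \(n\ge1\),
\[
        p_{2n}(e,e)=\rho_d^{2n}\,\E\bigl[2^{-|R_{2n}|};\,X_{2n}=o\bigr].
\]
\end{lemma}

\begin{proof}
Fix a path of length \(2n\) from \(o\) to \(o\), with vertex set \(R\). The
lamplighter follows it with probability \(d^{-2n}\). Given this, the final lamps
on \(R\) are independent fair bits and the others are off, so all lamps are off
with probability \(2^{-|R|}\). The path makes \(n\) steps to a parent and \(n\)
steps to a child, so \(X\) follows it with probability
\(2^{-n}(2b)^{-n}=(4b)^{-n}\). Since \(d^{-2n}=\rho_d^{2n}(4b)^{-n}\), summing
over paths gives the formula.
\end{proof}

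\section{The lower bound}

\begin{proposition}\label{prop:lower}
As \(n\to\infty\),
\[
        p_{2n}(e,e)
        \ge
        \rho_d^{2n}\exp\left[-\pi^2(\log b)^2\frac{n}{\log^2 n}
        -O\left(\frac{n}{\log^{5/2}n}\right)\right].
\]
\end{proposition}

\begin{proof}
Let \(r=\lfloor\log_b(n/\log^3n)\rfloor\), and let \(A\) be the event that
\(0\le H_t\le r\) for all \(t\le2n\) and \(H_{2n}=0\). On \(A\), the walk \(X\)
stays in \(D_0(o)\cup\dots\cup D_r(o)\) up to time \(2n\). Hence \(X_{2n}=o\) and
\(|R_{2n}|\le b^{r+1}\).

We have \(\Prob(A)=Q^{2n}(0,0)\), where \(Q\) is the symmetric matrix on
\(\{0,\dots,r\}\) with \(Q(x,y)=1/2\) if \(|x-y|=1\) and \(Q(x,y)=0\) otherwise.
With \(\theta=\pi/(r+2)\), the vector \(v(y)=\sin((y+1)\theta)\) satisfies
\(Qv=(\cos\theta)v\). By Cauchy--Schwarz and \(\sin\theta\ge2/(r+2)\),
\[
        \Prob(A)=\|Q^n\delta_0\|^2
        \ge\frac{\langle Q^n\delta_0,v\rangle^2}{\|v\|^2}
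        \ge\frac{\sin^2\theta\,\cos^{2n}\theta}{r+1}
        \ge\frac{\cos^{2n}\theta}{(r+2)^3}.
\]
Lemma~\ref{lem:range} now gives
\[
        p_{2n}(e,e)\ge\rho_d^{2n}\,2^{-b^{r+1}}(r+2)^{-3}\cos^{2n}\frac{\pi}{r+2}.
\]
Since \(b^{r+1}=O(n/\log^3n)\), the claim follows from \eqref{eq:cos}.
\end{proof}

\section{Two lemmas on descents and ascents}

Fix integers \(r,k\ge1\). We follow the depth with a counter \(Y\) that is reset
to \(0\) whenever it leaves \(\{0,\dots,r-1\}\). Precisely, \(Y_0=0\), and for
\(t\ge1\),
\[
        Y'_t=Y_{t-1}+(H_t-H_{t-1}),
        \qquad
        Y_t=
        \begin{cases}
                Y'_t, & 0\le Y'_t\le r-1,\\
                0, & Y'_t\in\{-1,r\}.
        \end{cases}
\]
A reset at time \(t\) is an \emph{ascent} if \(Y'_t=-1\), and a \emph{descent}
if \(Y'_t=r\). Let \(L_t\) and \(M_t\) be the numbers of ascents and descents up
to time \(t\). These quantities are functions of \(H\) alone, and by induction
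on \(t\),
\begin{equation}\label{eq:balance}
        H_t=Y_t-L_t+rM_t.
\end{equation}

The first lemma says that each descent costs a factor \(2^{-k}\).

\begin{lemma}\label{lem:descent}
If \(b^{r-2k}\ge4n\), then
\[
        \E\bigl[2^{-|R_{2n}|}\bigm|H\bigr]\le2^{-kM_{2n}}.
\]
\end{lemma}

\begin{proof}
Condition on \(H\) throughout, so that the reset times are deterministic. Let
\(t\le2n\) be a descent, and let \(s\) be the preceding reset time, or \(0\) if
there is none. Then \(H_u\ge H_s\) for \(s\le u\le t\), and \(H_t=H_s+r\).

Condition also on \(X_0,\dots,X_s\). For \(s\le u\le t\), the vertex \(X_u\) is
uniform on \(D_{H_u-H_s}(X_s)\), by induction on \(u\): both a step to the
parent and a step to a uniform child preserve uniformity within a generation.
Hence the ancestor \(z\) of \(X_t\) lying \(k\) generations above it is uniform
on \(D_{r-k}(X_s)\). As \(|R_s|\le2n\), the probability that \(z\in R_s\) is at
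most
\[
        2n\,b^{k-r}\le\tfrac12\,b^{-k}\le2^{-k-1}.
\]
Suppose that \(z\notin R_s\). The set \(R_s\) is connected and contains the
ancestor \(X_s\) of \(z\), so it contains no descendant of \(z\). The \(k+1\)
vertices of the geodesic from \(z\) to \(X_t\) are all visited on the way from
\(X_s\) to \(X_t\), so \(|R_t|\ge|R_s|+k+1\). Combining the two cases,
\[
        \E\bigl[2^{-|R_t|}\bigm|H,X_0,\dots,X_s\bigr]
        \le\bigl(2^{-k-1}+2^{-k-1}\bigr)2^{-|R_s|}
        =2^{-k}\,2^{-|R_s|}.
\]
Thus the nonincreasing function \(u\mapsto\E[2^{-|R_u|}\mid H]\), which is at
most \(1\), shrinks by a factor \(2^{-k}\) or better across \([s,t]\). There are
\(M_{2n}\) such intervals in \([0,2n]\), and their interiors are disjoint.
\end{proof}

The second lemma concerns only simple random walk on \(\Z\). It says that a
small penalty on ascents is nearly as strong as confinement to an interval of
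length \(r\).

\begin{lemma}\label{lem:ascent}
For every \(t\ge0\),
\[
        \E\exp(-L_t/k)\le\cos^t\frac{\pi}{r+2k+2}.
\]
\end{lemma}

\begin{proof}
Put \(\theta=\pi/(r+2k+2)\) and \(\phi(y)=\sin((y+k+1)\theta)\). The symmetry
and concavity of the sine on \([0,\pi]\) give
\(\phi(y)\ge\phi(0)=\phi(r)>0\) for \(0\le y\le r\), and
\[
        \phi(-1)=\sin(k\theta)
        \ge\frac{k}{k+1}\sin((k+1)\theta)
        \ge\exp(-1/k)\,\phi(0).
\]
Let \(Z_t=\exp(-L_t/k)\,\phi(Y_t)\). For \(t\ge1\),
\[
        Z_t\le\exp(-L_{t-1}/k)\,\phi(Y'_t).
\]
Indeed, this is an equality if there is no reset at time \(t\). It is also an
equality at a descent, because \(\phi(0)=\phi(r)\). At an ascent it is the bound
on \(\phi(-1)\) above.

Given the past, \(Y'_t\) equals \(Y_{t-1}\pm1\) with equal probabilities, and
\(\phi(y-1)+\phi(y+1)=2\cos\theta\,\phi(y)\). Therefore
\(\E Z_t\le\cos\theta\,\E Z_{t-1}\). Since \(Z_0=\phi(0)\) and
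\(\phi(Y_t)\ge\phi(0)\), we conclude that
\[
        \phi(0)\,\E\exp(-L_t/k)\le\E Z_t\le\phi(0)\cos^t\theta.
        \qedhere
\]
\end{proof}

\section{The upper bound}

\begin{proposition}\label{prop:upper}
As \(n\to\infty\),
\[
        p_{2n}(e,e)
        \le
        \rho_d^{2n}\exp\left[-\pi^2(\log b)^2\frac{n}{\log^2 n}
        +O\left(\frac{n}{\log^{5/2}n}\right)\right].
\]
\end{proposition}

\begin{proof}
Take
\[
        m=\lceil\log_b(4n)\rceil,
        \qquad
        k=\lceil2\sqrt m\,\rceil,
        \qquad
        r=m+2k.
\]
Then \(b^{r-2k}\ge4n\). Also \(r/k\le k/4+2\le k\log2\) once \(k\ge5\), which
holds for large \(n\).

If \(H_{2n}=0\), then \eqref{eq:balance} gives
\(L_{2n}=Y_{2n}+rM_{2n}\le r(M_{2n}+1)\). Hence
\(L_{2n}/k\le k(M_{2n}+1)\log2\), that is,
\[
        2^{-kM_{2n}}\le2^k\exp(-L_{2n}/k)
        \qquad\text{on }\{H_{2n}=0\}.
\]
Since \(X_{2n}=o\) implies \(H_{2n}=0\), Lemmas~\ref{lem:range},
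\ref{lem:descent} and~\ref{lem:ascent} yield
\[
\begin{aligned}
        \rho_d^{-2n}p_{2n}(e,e)
        &\le\E\bigl[2^{-|R_{2n}|};\,H_{2n}=0\bigr]
        \le\E\bigl[2^{-kM_{2n}};\,H_{2n}=0\bigr]\\
        &\le2^k\,\E\exp(-L_{2n}/k)
        \le2^k\cos^{2n}\frac{\pi}{m+4k+2}.
\end{aligned}
\]
Finally, \(k=O(\sqrt{\log n})\) and \(m+4k+2=\log_bn+O(\sqrt{\log n})\), so
\eqref{eq:cos} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper}, with \(b=d-1\).
\end{proof}

\end{document}
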